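\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\mA}{\mathbf A}
\newcommand{\mG}{\mathbf G}
\newcommand{\mH}{\mathbf H}
\newcommand{\mI}{\mathbf I}
\newcommand{\mM}{\mathbf M}
\newcommand{\mR}{\mathbf R}
\newcommand{\mU}{\mathbf U}
\newcommand{\mV}{\mathbf V}
\newcommand{\mW}{\mathbf W}
\newcommand{\mX}{\mathbf X}
\newcommand{\mZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
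\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Range}{Range}

\title{Coordinate Descent with a Non-Separable Regularizer:\\ A Faster Method and a Matching Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We propose an accelerated coordinate method, AOCD, for minimizing $f+\psi$, where $f$ is $\mM$-smooth and $\mu$-strongly convex and $\psi$ is any proximable convex function. AOCD needs $\cO(\tr(\mM^{1/2})\mu^{-1/2}\log\frac1\epsilon)$ partial derivatives of $f$. This improves the guarantee of ASVRCD (Hanzely, Kovalev and Richt\'arik) by a factor of up to $d$, the dimension. It also improves the rate of accelerated coordinate descent for $\psi=0$. We then show that the bound is optimal among all randomized algorithms for every $\mM\succeq4\mu\mI$, provided that $d$ is polynomially large in the condition number and $1/\epsilon$.
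\end{abstract}

\section{Introduction}

We study the composite problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}\;P(x):=f(x)+\psi(x).
\end{equation}
The smooth convex function $f$ is accessed through its partial derivatives, and the convex regularizer $\psi$ through its proximal operator. We count the partial derivatives needed to reduce the optimality gap by a factor $\epsilon$.

Let $f$ be $\mu$-strongly convex and smooth with respect to a matrix $\mM$. If $\psi=0$, accelerated coordinate descent (ACD) needs $\cO(\sum_i\sqrt{\mM_{ii}/\mu}\,\log\frac1\epsilon)$ partial derivatives \cite{aqry,ns}. A non-separable $\psi$ breaks the analysis of ACD. Control variates restore linear convergence, as in SEGA \cite{sega} and in the accelerated method ASVRCD of Hanzely, Kovalev and Richt\'arik \cite{hkr}. Theorem 4.1 of \cite{hkr} is the best guarantee we know of for general $\psi$, but it can be $\sqrt d$ times worse than the ACD rate.

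Coordinate methods for non-separable terms have also been built from smoothing \cite{atfc}, augmented Lagrangians \cite{lq} and envelopes \cite{cn}. To our knowledge, none of these attains the ACD rate for \eqref{eq:problem}. For $\psi=0$, block steps with determinantal sampling give non-accelerated rates in terms of the spectrum of $\mM$ \cite{mdk}, and acceleration along random directions needs $\cO(\sqrt{d\tr(\mM)/\mu}\,\log\frac1\epsilon)$ directional derivatives \cite{opt}. Averaged condition numbers, including the one based on $\tr(\mM^{1/2})$, appear in the running times of linear system solvers \cite{ds}. There the Hessian is constant and given.

\emph{Does a non-separable regularizer make the problem harder, and is the ACD rate the right target?} When $\mM$ is known, the answer to both questions is no.

\subsection{Contributions}

$\triangleright$ \textbf{A new accelerated method.} AOCD evaluates partial derivatives at an offset from the iterate, and descent steps on the offset pay for the variance of the gradient estimator. Its guarantee (Theorem~\ref{thm:main}) holds under the assumptions of \cite{hkr} and recovers the ASVRCD rate for every sampling (Corollary~\ref{cor:asvrcd}).

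$\triangleright$ \textbf{The ACD rate for every regularizer.} With one partial derivative, one proximal step and $\cO(d)$ arithmetic per iteration, AOCD attains the ACD rate for any $\psi$ (Corollary~\ref{cor:serial}). It is faster still if $\psi$ confines the solution to an affine subspace.

$\triangleright$ \textbf{A rate beyond ACD.} With a mixture of determinantal samplings, AOCD needs
\begin{equation}\label{eq:headline}
\cO\left(\frac{\tr(\mM^{1/2})}{\sqrt\mu}\log\frac1\epsilon\right)
\end{equation}
partial derivatives (Corollary~\ref{cor:dpp}). The number of proximal steps has the same order as for the accelerated proximal gradient method. Since $\tr(\mM^{1/2})\le\sum_i\sqrt{\mM_{ii}}$ and $\tr(\mM^{1/2})\le\sqrt{d\tr\mM}$, this is an improvement even for $\psi=0$.

$\triangleright$ \textbf{Optimality.} In high dimension, no randomized algorithm improves on \eqref{eq:headline} by more than an absolute constant (Theorem~\ref{thm:lower}). This holds for each individual $\mM\succeq4\mu\mI$.

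\subsection{Preliminaries}

We write $\|x\|_{\mA}^2:=x^\top\mA x$ and $D_f(x,y):=f(x)-f(y)-\ip{\nabla f(y)}{x-y}$. The vectors $e_i$ form the standard basis, and $e$ is the vector of ones. The two assumptions below are those of \cite{hkr}.

\begin{assumption}\label{as:psi}
The function $\psi$ is proper, closed and convex. For an orthogonal projection matrix $\mW\neq0$ and the starting point $x^0\in\dom\psi$, we have $\dom\psi\subseteq\cX:=x^0+\Range(\mW)$.
\end{assumption}

\begin{assumption}\label{as:f}
The function $f:\R^d\to\R$ is convex and differentiable, and
\[
D_f(x,y)\le\tfrac12\|x-y\|_\mM^2\quad(x,y\in\R^d),\qquad
D_f(x,y)\ge\tfrac\mu2\|x-y\|^2\quad(x,y\in\cX).
\]
\end{assumption}

\begin{remark}
The choice $\mW=\mI$ puts no restriction on $\dom\psi$. We take $\mM\succ0$. A singular $\mM$ can be replaced by $\mM+\delta\mI$ with $\delta>0$ arbitrarily small.
\end{remark}

Let $x^*$ be the minimizer, $\Delta(x):=P(x)-P(x^*)$, and $L:=\lambda_{\max}(\mW\mM\mW)\ge\mu$. We use the standard inequalities
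\begin{equation}\label{eq:standard}
\|\nabla f(x)-\nabla f(y)\|^2_{\mM^{-1}}\le2D_f(x,y),\qquad
\tfrac\mu2\|x-x^*\|^2\le D_f(x,x^*)\le\Delta(x).
\end{equation}
The first holds on $\R^d$. The second holds on $\dom\psi$, because $-\nabla f(x^*)\in\partial\psi(x^*)$.

\section{Accelerated offset coordinate descent}

For $S\subseteq\{1,\dots,d\}$, let $\mZ_S$ be the $d\times d$ matrix with $(\mM_{SS})^{-1}$ in the block $S\times S$ and zeros elsewhere. Then $\mZ_S\mM\mZ_S=\mZ_S$ and $\tr(\mM\mZ_S)=|S|$.

\begin{definition}
A \emph{sketch} is a random pair $(S,\mR)$ with finitely many values, such that the columns of $\mR\in\R^{d\times d}$ outside $S$ vanish and $\mW\,\E[\mR]=\mW$. A number $\cK\ge L$ is \emph{admissible} for the sketch if
\begin{equation}\label{eq:K}
\E\|\mR r-r\|_\mW^2\le\cK\,\E\|r\|_{\mZ_S}^2\qquad\text{for all }r\in\R^d.
\end{equation}
\end{definition}

Both $\mR r$ and $\mZ_Sr$ depend only on the entries of $r$ in $S$.

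The method keeps a reference point $w$ and, for a fixed number of steps, works on
\begin{equation}\label{eq:F}
F_w(y,u):=f(y+u)-\ip{\nabla f(w)}{u}+5\|u\|_\mM^2+\psi(y).
\end{equation}
This is an augmented Lagrangian for the constraint $u=0$, with the penalty measured in the norm of $\mM$. The offset $u$ does not enter $\psi$, so it can take ordinary block descent steps, for which we use the block Newton step of \cite{sdna}. Such a step decreases $F_w$ by a multiple of $\|r\|^2_{\mZ_S}$, where $r$ is the gradient of $F_w$ in $u$. The same $r$ is the error of the control variate used for $y$. By \eqref{eq:K}, the decrease therefore cancels the variance. In Katyusha \cite{kat} and ASVRCD, this job is done by momentum toward $w$.

\begin{algorithm}[h]
\caption{Accelerated offset coordinate descent (AOCD)}\label{alg}
\begin{algorithmic}
\REQUIRE a sketch with admissible $\cK$; $\eta=\frac1{12\cK}$, $\theta=\frac1{10}\sqrt{\mu/\cK}$, $N=\lceil3/\theta\rceil$, $w^0=x^0$
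\FOR{$s=0,1,2,\dots$}
\STATE Compute $\nabla f(w^s)$ and set $y^0=z^0=w^s$, $u^0=0$
\FOR{$k=0,\dots,N-1$}
\STATE $\bar y^k=(1-\theta)y^k+\theta z^k$, \quad $\bar u^k=(1-\theta)u^k$, \quad $h^k=\nabla f(w^s)-10\,\mM\bar u^k$
\STATE Draw $(S,\mR)$ and evaluate the entries in $S$ of $r^k=\nabla f(\bar y^k+\bar u^k)-h^k$
\STATE $y^{k+1}=\prox_{\eta\psi}\big(\bar y^k-\eta(h^k+\mR r^k)\big)$
\STATE $u^{k+1}=\bar u^k-\frac1{12}\mZ_Sr^k$
\STATE $z^{k+1}=(1-\theta)z^k+\theta\bar y^k+\frac{2\theta}{\mu\eta}(y^{k+1}-\bar y^k)$
\ENDFOR
\STATE $w^{s+1}=y^N$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:psi} and~\ref{as:f}, Algorithm~\ref{alg} satisfies $\E\Delta(w^s)\le2^{-s}\Delta(x^0)$. Hence, for $\epsilon\le\frac12$, it reaches $\E\Delta(w^s)\le\epsilon\Delta(x^0)$ with
\[
\cO\left(\sqrt{\frac\cK\mu}\log\frac1\epsilon\right)\text{ proximal steps and }\;
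\cO\left(\left(d+\E|S|\sqrt{\frac\cK\mu}\right)\log\frac1\epsilon\right)\text{ partial derivatives}
\]
in expectation.
\end{theorem}

\begin{remark}
Unlike ASVRCD, the method uses the matrix $\mM$ in its updates and may query $f$ outside $\cX$. Any known upper bound on $\mM$, for example a diagonal one, can be used in its place.
\end{remark}

\section{Better rates from the choice of sketch}

\subsection{Connection with ASVRCD}

Let $\hat S$ be a random set with $p_i:=\Prob(i\in\hat S)>0$, and let $\hat\mR:=\sum_{i\in\hat S}p_i^{-1}e_ie_i^\top$. Suppose that
\begin{equation}\label{eq:Lprime}
\E\|\hat\mR r-r\|_\mW^2\le\cL'\|r\|^2_{\mM^{-1}}\qquad\text{for all }r.
\end{equation}
This holds with $\cL'=\cL:=\lambda_{\max}(\mM^{1/2}\E[\hat\mR\mW\hat\mR]\mM^{1/2})$. By \cite[Theorem 4.1]{hkr}, ASVRCD with refresh probability $\rho$ needs\footnote{That theorem also allows a constant $\cL'$ fitted to the particular function $f$. We compare with the constants that follow from $\mM$ and $\mW$.}
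\begin{equation}\label{eq:asvrcd}
\cO\left(\big(\E|\hat S|+\rho d\big)\left(\frac1\rho+\sqrt{\frac L\mu}+\sqrt{\frac{\cL'}{\rho\mu}}\right)\log\frac1\epsilon\right)
\end{equation}
partial derivatives.

\begin{corollary}\label{cor:asvrcd}
Let $\mR=\hat\mR$. Independently of $\hat S$, let $S=\{1,\dots,d\}$ with probability $\rho$ and $S=\hat S$ otherwise. Then $\cK=\max\{L,\cL'/\rho\}$ is admissible, and the complexity of AOCD is at most \eqref{eq:asvrcd}.
\end{corollary}

\subsection{One coordinate per iteration}

\begin{corollary}\label{cor:serial}
Let $S=\{i\}$ with probability $p_i\propto\sqrt{\mM_{ii}\mW_{ii}}$, and let $\mR=p_i^{-1}e_ie_i^\top$. Then $\cK=(\sum_i\sqrt{\mM_{ii}\mW_{ii}})^2$ is admissible, and AOCD needs
\[
\cO\left(\left(d+\sum_{i=1}^d\sqrt{\frac{\mM_{ii}\mW_{ii}}\mu}\right)\log\frac1\epsilon\right)
\]
partial derivatives. An inner iteration costs one proximal step and $\cO(d)$ arithmetic operations.
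\end{corollary}

For $\mW=\mI$ this is the ACD rate. To compare with ASVRCD, take $|\hat S|=1$ and $\rho=1/d$, so that the leading factor in \eqref{eq:asvrcd} is $d+\sqrt{d\cL/\mu}$. Here $\cL\ge\max_i\mM_{ii}\mW_{ii}/p_i\ge\sum_i\mM_{ii}\mW_{ii}$, so the new bound is never larger, by Cauchy--Schwarz.

\subsection{A mixture of determinantal samplings}

Let $\lambda_1:=\lambda_{\max}(\mM)$. Draw $t$ uniformly from $(0,1)$, and then draw $S$ from
\begin{equation}\label{eq:dpp}
\Prob(S\mid t)=\frac{\lambda^{d-|S|}\det\mM_{SS}}{\det(\mM+\lambda\mI)},\qquad\lambda=\lambda_1t^2.
\end{equation}
For fixed $\lambda$, this is the sampling of Mutn\'y, Derezi\'nski and Krause \cite{mdk}, who showed that $\E[\mZ_S\mid t]=(\mM+\lambda\mI)^{-1}$. Averaging over $t$ makes $\bar\mZ:=\E\mZ_S$ comparable to $(\lambda_1\mM)^{-1/2}$.

\begin{corollary}\label{cor:dpp}
Let $S$ be as above and $\mR=\bar\mZ^{-1}\mZ_S$. Then $\cK=2\lambda_1$ is admissible and $\E|S|\le\frac\pi2\tr(\mM^{1/2})/\sqrt{\lambda_1}$. Thus AOCD needs $\cO(\sqrt{\lambda_1/\mu}\log\frac1\epsilon)$ proximal steps and
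\[
\cO\left(\left(d+\frac{\tr(\mM^{1/2})}{\sqrt\mu}\right)\log\frac1\epsilon\right)
\]
partial derivatives. If $\mW=\mI$, then $\mM\succeq\mu\mI$ and this is \eqref{eq:headline}.
\end{corollary}

This variant uses dense linear algebra with $\mM$, so the gain is in oracle calls and not necessarily in running time.

\begin{example}
Let $\mW=\mI$, $\mM=\mI+d\,ee^\top$ and $\mu=\frac14$. Omit the factor $\log\frac1\epsilon$. Corollary~\ref{cor:dpp} gives $\cO(d)$, and the ACD rate is of order $d^{3/2}$. The bound \eqref{eq:asvrcd} is of order at least $d^2$ for every $\hat S$ and $\rho$. Indeed, let $\tau=\E|\hat S|$. If $\tau>d/2$, then $\tau\sqrt L\ge d^2/2$. Otherwise $\cL'\ge d\sum_i(p_i^{-1}-1)\ge d^3/(2\tau)$, and so $(\tau+\rho d)\sqrt{\cL'/\rho}\ge2\sqrt{\tau d\cL'}\ge d^2$.
\end{example}

\section{A matching lower bound}

A \emph{scalar query} returns either $f(x)$ or $\ip{\nabla f(x)}{v}$, for $x,v\in\R^d$ chosen by the algorithm. Partial derivatives are a special case. The algorithm may be adaptive and randomized, it knows $\mM,\mW,\mu,\psi$, and its computation is free. Put
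\[
d':=\operatorname{rank}\mW,\qquad\kappa:=\frac L\mu,\qquad T:=\frac{\tr\big((\mW\mM\mW)^{1/2}\big)}{\sqrt\mu}.
\]

\begin{theorem}\label{thm:lower}
There are absolute constants $c_0,C_0,\epsilon_0>0$ with the following property. Let $\mW\mM\mW\succeq4\mu\mW$, $d'\ge\kappa^{C_0}$ and $0<\epsilon\le\epsilon_0$. Let $x^0=0$, and let $\psi$ be the indicator function of $\Range(\mW)$. For every algorithm that makes at most
\[
c_0\,T\log\min\{1/\epsilon,\,d'\}
\]
scalar queries, there is a quadratic $f$ satisfying Assumption~\ref{as:f} for which the output $\hat x$ has $\Delta(\hat x)>\epsilon\Delta(x^0)$ with probability at least $\frac23$.
\end{theorem}

\begin{corollary}\label{cor:opt}
Assume in addition that $\epsilon\ge1/d'$. Consider the worst-case number of queries needed to reach $\Delta(\hat x)\le\epsilon\Delta(x^0)$ with probability $\frac23$, under Assumptions~\ref{as:psi} and~\ref{as:f}.
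\begin{enumerate}
\item[(i)] For $\mW=\mI$ and partial derivatives, it is $\Theta\big(\tr(\mM^{1/2})\mu^{-1/2}\log\frac1\epsilon\big)$.
\item[(ii)] For any $\mW$ and directional derivatives, it is $\Theta\big(T\log\frac1\epsilon\big)$.
\end{enumerate}
\end{corollary}

The hard Hessian is block diagonal in the eigenbasis of $\mW\mM\mW$, and each block is built from a Gaussian symmetric matrix $\mG$ of size $m$. Chebyshev polynomials of $\mG$, applied to a fixed vector, behave like the coordinates of Nesterov's tridiagonal worst-case function \cite{nes}. The main step, Lemma~\ref{lem:hide}, shows that correlating with the $j$-th of these vectors takes $\Omega(jm)$ queries spent on that block.

Deformed Gaussian matrices were used for lower bounds with full gradients by Simchowitz \cite{sim}; see also \cite{bhsw,dem}. For exact function values and a scalar smoothness constant, lower bounds of the form ``dimension times number of iterations'' were recently proved by Wu et al.\ \cite{wu} for deterministic algorithms, and by Dorn et al.\ \cite{dorn} for randomized algorithms on convex quadratics. On a quadratic, two values determine a directional derivative, so we claim no priority for the case $\mM=L\mI$. What Theorem~\ref{thm:lower} adds is the sharp dependence on the whole spectrum of $\mM$, together with the factor $\log\frac1\epsilon$.

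\section{Implications}

\paragraph{Non-separable regularizers cost no extra partial derivatives.} For $\mW=\mI$, the upper bound in Corollary~\ref{cor:opt} holds for every $\psi$, while the lower bound is proved with $\psi=0$.

\paragraph{Finite sums.} Consider an average of $n$ convex functions with smoothness constants $L_j$, which is $\tilde\mu$-strongly convex. The product space formulation in \cite{hkr} has $\mW=\frac1nee^\top\otimes\mI$, $\mu=\tilde\mu/n$, and $\mM$ block diagonal with blocks $\frac{L_j}n\mI$. Sample block $j$ with probability proportional to $\sqrt{L_j}$. The computation for Corollary~\ref{cor:serial} then gives $\cK=(\sum_j\sqrt{L_j}/n)^2$. So AOCD needs $\cO((n+\sum_j\sqrt{L_j/(n\tilde\mu)})\log\frac1\epsilon)$ component gradients, which recovers the rate of \cite{jst}.

\paragraph{What remains open.} Some condition on the dimension is needed in Theorem~\ref{thm:lower}: for $\psi=0$, cutting plane methods use $\cO(d^2\log\frac\kappa\epsilon)$ partial derivatives. Our exponent $C_0$ is large, and we do not determine the complexity in low dimension. Also, for $\mW\neq\mI$ and partial derivatives only, our upper and lower bounds need not match.

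\appendix

\section{Missing lemmas and proofs: AOCD}

Fix an outer iteration and write $w=w^s$. Write $F=F_w=\phi(y,u)+\psi(y)$, where $\phi$ is the smooth part of \eqref{eq:F}; it is jointly convex. We drop the index $k$, mark the next iterate by $+$, and condition on the current iterate. By induction, $y\in\dom\psi$ and $z,\bar y\in\cX$. Put $G:=(\bar y-y^+)/\eta\in\Range(\mW)$.

\subsection{Technical lemmas}

\begin{lemma}\label{lem:sc}
For $y\in\cX$ and $u\in\R^d$, we have $D_f(x^*,y+u)+\frac12\|u\|_\mM^2\ge\frac\mu4\|y-x^*\|^2$.
\end{lemma}

\begin{proof}
The function $\varphi=D_f(\cdot,y+u)$ is nonnegative and $\mu$-strongly convex on $\cX$. Hence
\[
0\le\varphi\big(\tfrac{x^*+y}2\big)\le\tfrac12\varphi(x^*)+\tfrac12\varphi(y)-\tfrac\mu8\|y-x^*\|^2.
\]
Finally, $\varphi(y)\le\frac12\|u\|_\mM^2$ by smoothness.
\end{proof}

\begin{lemma}\label{lem:step}
For $y'\in\dom\psi$ and $u'\in\R^d$,
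\[
\E F(y^+,u^+)\le F(y',u')+\E\ip{G}{\bar y-y'}+\ip{r}{\bar u-u'}-D_\phi\big((y',u'),(\bar y,\bar u)\big)-\tfrac\eta4\E\|G\|^2.
\]
\end{lemma}

\begin{proof}
The gradient of $\phi$ at $(\bar y,\bar u)$ is $(a,r)$, where $a:=\nabla f(\bar y+\bar u)$. Put $\xi:=\mR r-r$, so that $h+\mR r=a+\xi$ and $\E[\mW\xi]=0$.

The quadratic term in the smoothness bound for $\phi$, at an increment $(\delta_y,\delta_u)$, is
\[
\tfrac12\|\delta_y+\delta_u\|_\mM^2+5\|\delta_u\|_\mM^2\le\|\delta_y\|_\mM^2+6\|\delta_u\|_\mM^2.
\]
Take $\delta_y=-\eta G$ and $\delta_u=-\frac1{12}\mZ_Sr$. Using $\mZ_S\mM\mZ_S=\mZ_S$ and $L\eta\le\frac14$, we get
\[
\phi(y^+,u^+)\le\phi(\bar y,\bar u)+\ip{a}{y^+-\bar y}+\tfrac\eta4\|G\|^2-\tfrac1{24}\|r\|^2_{\mZ_S}.
\]
By the definition of $D_\phi$, and since $G-a-\xi\in\partial\psi(y^+)$,
\begin{align*}
\phi(\bar y,\bar u)&=\phi(y',u')+\ip{a}{\bar y-y'}+\ip{r}{\bar u-u'}-D_\phi\big((y',u'),(\bar y,\bar u)\big),\\
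\psi(y^+)&\le\psi(y')+\ip{G-a-\xi}{y^+-y'}.
\end{align*}
Add these three relations. The terms containing $a$ cancel. Moreover,
\begin{align*}
\ip{G-\xi}{y^+-y'}&=\ip{G-\xi}{\bar y-y'}-\eta\|G\|^2+\eta\ip{\mW\xi}{G}\\
&\le\ip{G-\xi}{\bar y-y'}-\tfrac\eta2\|G\|^2+\tfrac\eta2\|\xi\|_\mW^2.
\end{align*}
Now take expectations. We have $\E\ip{\xi}{\bar y-y'}=0$, because $\bar y-y'\in\Range(\mW)$. By \eqref{eq:K}, $\frac\eta2\E\|\xi\|_\mW^2\le\frac1{24}\E\|r\|^2_{\mZ_S}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Define $\Psi^k:=F(y^k,u^k)-P(x^*)+\frac\mu4\|z^k-x^*\|^2$, and note that $F(x^*,0)=P(x^*)$.

Apply Lemma~\ref{lem:step} at $(y,u)$ with weight $1-\theta$, and at $(x^*,0)$ with weight $\theta$. The terms containing $r$ cancel because $\bar u=(1-\theta)u$. The first Bregman term is nonnegative. The second equals $D_f(x^*,\bar y+\bar u)+5\|\bar u\|_\mM^2$, which Lemma~\ref{lem:sc} bounds from below. Since $\bar y-(1-\theta)y=\theta z$, we obtain
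\begin{equation}\label{eq:A1}
\E F(y^+,u^+)-P(x^*)\le(1-\theta)\big(F(y,u)-P(x^*)\big)+\theta\,\E\ip{G}{z-x^*}-\tfrac{\theta\mu}4\|\bar y-x^*\|^2-\tfrac\eta4\E\|G\|^2.
\end{equation}

The point $z^+$ minimizes $\theta\ip G\cdot+\frac{(1-\theta)\mu}4\|\cdot-z\|^2+\frac{\theta\mu}4\|\cdot-\bar y\|^2$, a quadratic with Hessian $\frac\mu2\mI$. Comparing its values at $z^+$ and $x^*$ gives
\[
\theta\ip{G}{z^+-x^*}+\tfrac{(1-\theta)\mu}4\|z^+-z\|^2+\tfrac\mu4\|z^+-x^*\|^2\le\tfrac{(1-\theta)\mu}4\|z-x^*\|^2+\tfrac{\theta\mu}4\|\bar y-x^*\|^2.
\]
Since $\theta\le\frac1{10}$, we also have
\[
\theta\ip{G}{z-z^+}-\tfrac{(1-\theta)\mu}4\|z^+-z\|^2\le\tfrac{\theta^2}{(1-\theta)\mu}\|G\|^2\le\tfrac\eta4\|G\|^2.
\]
Adding the expectations of these two inequalities to \eqref{eq:A1} yields $\E\Psi^{k+1}\le(1-\theta)\Psi^k$. By \eqref{eq:standard}, $\Psi^0\le\frac32\Delta(w)$. Therefore, conditionally on $w$,
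\begin{equation}\label{eq:A2}
\E F(y^N,u^N)-P(x^*)\le\tfrac32e^{-3}\Delta(w)\le\tfrac15\Delta(w).
\end{equation}

It remains to remove the offset. For $y\in\dom\psi$ and any $u$, convexity of $f$ gives
\[
F(y,u)\ge P(y)+\ip{\nabla f(y)-\nabla f(w)}{u}+5\|u\|_\mM^2\ge P(y)-\tfrac1{20}\|\nabla f(y)-\nabla f(w)\|^2_{\mM^{-1}}.
\]
Insert $\nabla f(x^*)$ in the last norm and use \eqref{eq:standard}. This bounds the squared norm by $4\Delta(y)+4\Delta(w)$. With \eqref{eq:A2}, we get $\frac45\E\Delta(y^N)\le\frac25\Delta(w)$, which is the claimed contraction.

An outer iteration uses $N\le31\sqrt{\cK/\mu}$ proximal steps and, in expectation, $d+N\,\E|S|$ partial derivatives. \qed

\section{Missing proofs: the three sketches}

\paragraph{Proof of Corollary~\ref{cor:asvrcd}.}
We have $\E\mZ_S\succeq\rho\mM^{-1}$, so \eqref{eq:Lprime} implies \eqref{eq:K}. Also $\E|S|\le\E|\hat S|+\rho d$ and $d\le(\E|\hat S|+\rho d)/\rho$. Apply Theorem~\ref{thm:main}. \qed

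\paragraph{Proof of Corollary~\ref{cor:serial}.}
If $p_i=0$, then $\mW e_i=0$, so $\mW\,\E\mR=\mW$. Bounding the variance by the second moment,
\[
\E\|\mR r-r\|_\mW^2\le\sum_{i:\,p_i>0}\frac{\mW_{ii}r_i^2}{p_i}=\cK\sum_i\frac{p_ir_i^2}{\mM_{ii}}=\cK\,\E\|r\|^2_{\mZ_S}.
\]
Next, $L\le\sum_{i,j}\mM_{ij}\mW_{ij}\le\cK$, because $|\mA_{ij}|\le\sqrt{\mA_{ii}\mA_{jj}}$ for $\mA\succeq0$. Finally, $\mZ_Sr$ has at most one nonzero entry, so $\mM u^k$ can be updated with one column of $\mM$. \qed

\paragraph{Proof of Corollary~\ref{cor:dpp}.}
We have $\det(\mM+\lambda\mI)=\sum_S\lambda^{d-|S|}\det\mM_{SS}$, so \eqref{eq:dpp} is a probability distribution. Differentiating the logarithm of this identity in $\mM$ gives $\E[\mZ_S\mid t]=(\mM+\lambda\mI)^{-1}$. Hence
\[
\bar\mZ=\int_0^1(\mM+\lambda_1t^2\mI)^{-1}\,dt=(\lambda_1\mM)^{-1/2}\arctan\big(\sqrt{\lambda_1}\,\mM^{-1/2}\big).
\]
All these matrices commute, and the arctangent factor has eigenvalues in $[\frac\pi4,\frac\pi2]$. Thus
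\[
\E|S|=\tr(\mM\bar\mZ)\le\frac\pi2\,\frac{\tr(\mM^{1/2})}{\sqrt{\lambda_1}},\qquad
\bar\mZ^{-2}\preceq\frac{16}{\pi^2}\lambda_1\mM\preceq2\lambda_1\mM.
\]
Since $\E\mR=\mI$, we conclude that
\[
\E\|\mR r-r\|_\mW^2\le\E\|\bar\mZ^{-1}\mZ_Sr\|^2\le2\lambda_1\E\|\mZ_Sr\|_\mM^2=2\lambda_1\E\|r\|^2_{\mZ_S}.
\]
Finally, $2\lambda_1\ge L$. \qed

\section{Missing lemmas and proofs: the lower bound}

In this section, $c$ and $C$ are positive absolute constants that may change from line to line. Let $(\mH_i)$ be an orthonormal basis of the symmetric $m\times m$ matrices, for the Frobenius inner product. It satisfies
\begin{equation}\label{eq:basis}
\sum_i\mH_i\mX\mH_i=\tfrac12\big(\tr(\mX)\mI+\mX^\top\big).
\end{equation}
A \emph{GOE matrix} is $\mG=\sqrt{2/m}\sum_i\zeta_i\mH_i$, with independent standard Gaussians $\zeta_i$. Its law is invariant under $\mG\mapsto-\mG$ and under orthogonal conjugation. We fix a unit vector $b\in\R^m$ and define
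\[
\mU_{-1}=0,\qquad\mU_0=\mI,\qquad\mU_{j+1}=\mG\mU_j-\mU_{j-1},\qquad b_j:=\mU_jb.
\]
These are the Chebyshev polynomials of the second kind evaluated at $\mG/2$. We use two identities:
\begin{equation}\label{eq:cheb}
\mU_i\mU_k=\sum_{l=0}^{\min\{i,k\}}\mU_{|i-k|+2l},\qquad
D\mU_j[\mX]=\sum_{a+a'=j-1}\mU_a\mX\mU_{a'}.
\end{equation}
Here $D$ is the derivative in $\mG$, and $a,a'\ge0$. The first identity is the classical product formula. The second follows by differentiating $\sum_js^j\mU_j=((1+s^2)\mI-s\mG)^{-1}$.

Given $J\ge1$, let $B:=\max_{0\le j\le J}\|\mU_j\|$. Then, for $j\le J$,
\begin{equation}\label{eq:der}
\|D\mU_j[\mX]\|_F\le JB^2\|\mX\|_F,\qquad\|D^2\mU_j[\mX,\mX]\|\le2J^2B^3\|\mX\|_F^2.
\end{equation}

\subsection{Technical lemmas}

\begin{lemma}\label{lem:edge}
For $\beta\ge1$ and $t\ge0$,
\[
\Prob\Big(\lambda_{\max}(\mG+\beta bb^\top)>\beta+\tfrac1\beta+\tfrac2{\sqrt m}+t\Big)\le e^{-mt^2/4}.
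\]
\end{lemma}

\begin{proof}
We use the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{at}: if two Gaussian processes have equal means and the increments of the first have no larger variances, then its expected supremum is no larger.

For unit vectors $v$, compare $v^\top\mG v+\beta\ip vb^2$ with $\frac2{\sqrt m}\ip gv+\beta\ip vb^2$, where $g\sim N(0,\mI)$. The inequality applies because $\frac2m\|vv^\top-v'v'^\top\|_F^2\le\frac4m\|v-v'\|^2$. Let $g_\perp$ be the part of $g$ orthogonal to $b$. The second supremum is at most
\[
\tfrac2{\sqrt m}|\ip gb|+\sup_s\Big(\tfrac{2s\|g_\perp\|}{\sqrt m}+\beta(1-s^2)\Big)=\tfrac2{\sqrt m}|\ip gb|+\beta+\tfrac{\|g_\perp\|^2}{\beta m}.
\]
Its mean is at most $\frac2{\sqrt m}+\beta+\frac1\beta$. The largest eigenvalue is a $\sqrt{2/m}$-Lipschitz function of $(\zeta_i)$, so Gaussian concentration completes the proof.
\end{proof}

\begin{lemma}\label{lem:moments}
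Let $J^{12}\le cm$. Then $\E B^p\le CJ^p$ for $1\le p\le6$. Moreover, $\E\mU_j=u_j\mI$ with $|u_j|\le CJ^4/m$ for $1\le j\le J$.
\end{lemma}

\begin{proof}
Let $t:=(\|\mG\|-2)_+$ and write $2+t=2\cosh\alpha$, so that $0\le\alpha\le\sqrt t$. On $[-2-t,2+t]$, the $j$-th polynomial is bounded in absolute value by $\sum_{i=0}^je^{(j-2i)\alpha}$. Hence
\[
B\le(J+1)e^{J\sqrt t}\le(J+1)\exp\big((\sqrt m\,t)^{1/2}\big).
\]
By Lemma~\ref{lem:edge} with $\beta=1$, applied to $\pm\mG$, the variable $\sqrt m\,t$ has a sub-Gaussian tail with absolute constants. This gives the moment bound.

By orthogonal invariance, $\E\mU_j=u_j\mI$, with $u_0=1$ and $u_1=0$. Gaussian integration by parts, together with \eqref{eq:basis} and \eqref{eq:cheb}, gives for $1\le j<J$
\[
u_{j+1}+u_{j-1}=\frac{\E\tr(\mG\mU_j)}m=\frac1{m^2}\sum_{a+a'=j-1}\E\big[\tr\mU_a\tr\mU_{a'}+\tr(\mU_a\mU_{a'})\big].
\]
The Gaussian Poincar\'e inequality and \eqref{eq:der} give $\operatorname{Var}(\frac1m\tr\mU_a)\le CJ^6/m^2$. Also $|\tr(\mU_a\mU_{a'})|\le mB^2$. So the right side equals $\sum_{a+a'=j-1}u_au_{a'}$, up to an error of at most $\varepsilon:=CJ^3/m$.

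It follows that $|u_2|\le\varepsilon$, and that for $j\ge2$,
\[
|u_{j+1}|\le|u_{j-1}|+\sum_{a+a'=j-1,\ a,a'\ge1}|u_au_{a'}|+\varepsilon.
\]
Since $4J^3\varepsilon\le1$, induction gives $|u_j|\le2j\varepsilon$ for $1\le j\le J$.
\end{proof}

\subsection{What adaptive linear measurements reveal}

Let $\zeta$ be a standard Gaussian vector. Let $\mG=\Gamma\zeta$ be the GOE matrix formed from a fixed subset of its coordinates, where $\Gamma$ is the linear map above. We observe $g_t=\ip{\phi_t}{\zeta}$ for $t=1,\dots,Q$, where $Q\ge1$. The vectors $\phi_t$ are orthonormal, and $\phi_t$ is a function of $g_1,\dots,g_{t-1}$.

Write $\E_t$ for expectation given $g_1,\dots,g_t$. By induction on $t$, under this conditioning $\zeta-\sum_{s\le t}g_s\phi_s$ is a standard Gaussian on the orthogonal complement of $\phi_1,\dots,\phi_t$. In particular, the $g_t$ are independent standard Gaussians. Put
\[
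\Phi_t:=\Gamma\phi_t,\qquad\tau:=\sum_{t=1}^Q\|\Phi_t\|_F^2.
\]
We have $\|\Phi_t\|_F^2\le2/m$. The quantity $\tau$ measures how much of the budget is spent on $\mG$.

\begin{lemma}\label{lem:hide}
Suppose that $\chi:=J^{12}\sqrt Q/m\le c$. Let $x$ be a function of $g_1,\dots,g_Q$ with $\|x\|\le1$. Then, for $1\le j\le J$ and $\gamma\ge1$,
\[
\E\ip b{b_j}^2\le C\chi,\qquad
\E\big[\ip x{b_j}^2\,\mathbf 1\{\gamma\tau\le j\}\big]\le2(e/\gamma)^j+C\chi.
\]
\end{lemma}

\begin{proof}
We use two facts repeatedly. First, by Bessel's inequality, every linear map $\mathcal T$ on matrices satisfies
\begin{equation}\label{eq:bessel}
\sum_{t=1}^Q\|\mathcal T\Phi_t\|^2\le\frac2m\sum_i\|\mathcal T\mH_i\|^2.
\end{equation}
Second, let $\mX$ be determined by $g_1,\dots,g_t$, with $\|\mX\|_F\le1$. The Poincar\'e inequality and \eqref{eq:der} give
\begin{equation}\label{eq:poinc}
\E_t\ip{\mX}{\mU_j}^2\le\ip{\mX}{\E_t\mU_j}^2+\tfrac2mJ^2\,\E_tB^4.
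\end{equation}
Taking $t=0$ and $\mX=bb^\top$ proves the first claim, by Lemma~\ref{lem:moments}.

\emph{Step 1: an operator on martingales.} For a square integrable martingale $X=(X_t)_{t=0}^Q$ in $\R^m$, define
\[
|X|^2:=\E\|X_Q\|^2,\qquad(\cA X)_t:=\sum_{s\le t}g_s\Phi_sX_{s-1}.
\]
Since $\Phi_sX_{s-1}=\E_{s-1}[\Phi_sX_Q]$, Jensen's inequality, \eqref{eq:bessel} and \eqref{eq:basis} give
\begin{equation}\label{eq:contr}
|\cA X|^2=\sum_s\E\|\Phi_sX_{s-1}\|^2\le\E\sum_s\|\Phi_sX_Q\|^2\le\big(1+\tfrac1m\big)|X|^2.
\end{equation}
Regard $b$ as a constant martingale, and let $N_t:=\sum_{j=0}^J\gamma^j\|(\cA^jb)_t\|^2$. Then $N_0=1$ and
\[
\E_{t-1}N_t=N_{t-1}+\sum_{j=1}^J\gamma^j\|\Phi_t(\cA^{j-1}b)_{t-1}\|^2\le\big(1+\gamma\|\Phi_t\|_F^2\big)N_{t-1}.
\]
Thus $N_t\exp(-\gamma\sum_{s\le t}\|\Phi_s\|_F^2)$ is a supermartingale, and $\E[e^{-\gamma\tau}N_Q]\le1$. Consequently,
\begin{equation}\label{eq:depth}
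\E\big[\|(\cA^jb)_Q\|^2\,\mathbf 1\{\gamma\tau\le j\}\big]\le(e/\gamma)^j.
\end{equation}

\emph{Step 2: the posterior means nearly follow $\cA$.} Let $X^j_t:=\E_tb_j$. Given $g_1,\dots,g_{t-1}$, the vector $X_t^j$ is a polynomial in $g_t$. Its first two derivatives are $\E_tD\mU_j[\Phi_t]b$ and $\E_tD^2\mU_j[\Phi_t,\Phi_t]b$. Expanding it in Hermite polynomials and using \eqref{eq:cheb}, we get
\[
X^j_t-X^j_{t-1}=g_t\Phi_tX^{j-1}_{t-1}+g_t\sum_{a=1}^{j-1}\E_{t-1}[\mU_a\Phi_tb_{j-1-a}]+R_t.
\]
Here $R_t$ collects the Hermite terms of degree at least two. Its second moment is at most half that of the second derivative, so $\E\|R_t\|^2\le CJ^{10}/m^2$ by \eqref{eq:der}. We claim that for $1\le a\le J$ and $0\le a'\le J$,
\begin{equation}\label{eq:cross}
\sum_t\E\big\|\E_{t-1}[\mU_a\Phi_tb_{a'}]\big\|^2\le CJ^7\sqrt Q/m.
\end{equation}
Assume this for now. Since $X_0^j=u_jb$, orthogonality of martingale increments gives
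\[
|X^j-\cA X^{j-1}|^2\le u_j^2+CJ^9\frac{\sqrt Q}m+CJ^{10}\frac Q{m^2}\le\frac{C\chi}{J^2}.
\]
We have $X^j-\cA^jb=\sum_{i=1}^j\cA^{j-i}(X^i-\cA X^{i-1})$. By \eqref{eq:contr}, these powers of $\cA$ have norm at most $2$. Hence $|X^j-\cA^jb|^2\le C\chi$. Finally, \eqref{eq:poinc} with $\mX=xb^\top$ gives
\[
\E_Q\ip x{b_j}^2\le2\|(\cA^jb)_Q\|^2+2\|X_Q^j-(\cA^jb)_Q\|^2+\tfrac2mJ^2\,\E_QB^4.
\]
The event $\{\gamma\tau\le j\}$ is determined by the observations, so \eqref{eq:depth} yields the second claim.

\emph{Step 3: proof of \eqref{eq:cross}.} Define the random linear map $\mathcal T\mX:=\E_Q[\mU_a\mX b_{a'}]$. Then $\E_{t-1}[\mU_a\Phi_tb_{a'}]=\E_{t-1}[\mathcal T\Phi_t]$. By Jensen's inequality and \eqref{eq:bessel}, the left side of \eqref{eq:cross} is at most $\frac2m\E\sum_i\|\mathcal T\mH_i\|^2$.

Let $\nu:=\sup_{\|\mX\|_F\le1}\E_Q\ip{\mX}{\mU_a}^2$. Extend $(\mH_i)$ to an orthonormal basis of all $m\times m$ matrices, and then change to the basis $(e_pe_q^\top)$. With Cauchy--Schwarz, this gives
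\[
\sum_i\|\mathcal T\mH_i\|^2\le\sum_{q=1}^m\big\|\E_Q[(b_{a'})_q\mU_a]\big\|_F^2\le\nu\,\E_Q\|b_{a'}\|^2\le\nu\,\E_QB^2.
\]
The one-dimensional Poincar\'e inequality, applied to each $g_t$, gives
\[
\E\|\E_Q\mU_a\|_F^2\le mu_a^2+\sum_t\E\|D\mU_a[\Phi_t]\|_F^2\le CJ^8Q/m.
\]
This is where $a\ge1$ is used. By \eqref{eq:poinc}, it follows that $\E\nu\le CJ^8Q/m$. Also $\nu\le m\,\E_QB^2$. Therefore
\[
\E[\nu\,\E_QB^2]\le(\E\nu)^{1/2}\big(\E[\nu(\E_QB^2)^2]\big)^{1/2}\le(\E\nu)^{1/2}(m\,\E B^6)^{1/2}\le CJ^7\sqrt Q,
\]
which proves \eqref{eq:cross}.
\end{proof}

\subsection{From small correlations to a large gap}

The next lemma is deterministic. For $0<\alpha\le2$, the number $\sigma:=2\cosh\alpha-2$ satisfies $\alpha^2\le\sigma\le2\alpha^2$.

\begin{lemma}\label{lem:gap}
There is an absolute constant $c_1>0$ with the following property. Let $\omega\ge1$, $j:=\lceil\omega/\alpha\rceil$ and $\delta:=c_1j^{-4}e^{-\omega}$. Suppose that $\mA:=(2+\sigma)\mI-\mG-bb^\top\succeq\frac\sigma2\mI$, and let $q(x):=\frac12x^\top\mA x-b^\top x$. If
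\begin{equation}\label{eq:small}
|\ip b{b_i}|\le\delta\quad(1\le i\le4j),\qquad|\ip x{b_i}|\le\delta\|x\|\quad(j\le i\le2j),
\end{equation}
then $q(x)-\min q\ge c\,e^{-3\omega}/\alpha$.
\end{lemma}

\begin{proof}
Note that $1/j\le\alpha$ and $j\alpha\le\omega+2$. Since $\min q\le0$, we may assume that $q(x)\le1/\alpha$. Then $\frac{\alpha^2}4\|x\|^2-\|x\|\le1/\alpha$, and so $\|x\|\le8/\alpha^2\le8j^2$.

Define the weights
\[
w_i=\cosh\big((i+\tfrac12)\alpha\big)\quad(-1\le i\le j),\qquad w_i=(2-i/j)\,w_j\quad(j\le i\le2j),\qquad w_{2j+1}=0.
\]
They satisfy $w_{-1}=w_0\ge1$ and $0\le w_i\le w_j\le e^{\omega+3}$. Let $p:=\sum_{i=0}^{2j}w_ib_i$. Since $\mG b_i=b_{i+1}+b_{i-1}$,
\[
\mA p=\sum_{i=0}^{2j}v_ib_i-\varepsilon b,\qquad v_i:=(2+\sigma)w_i-w_{i-1}-w_{i+1},\qquad\varepsilon:=\sum_{i=1}^{2j}w_i\ip b{b_i}.
\]
Here $|\varepsilon|\le2jw_j\delta$ and $|v_i|\le8w_j$. Furthermore, $v_i=0$ for $i<j$, $v_j\le(\sigma+\alpha+1/j)w_j$, and $v_i=\sigma w_i$ for $j<i<2j$.

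By \eqref{eq:small}, and for $c_1$ small enough,
\[
|\ip{\mA x-b}{p}|=\Big|\sum_{i=j}^{2j}v_i\ip x{b_i}-\varepsilon\ip xb-w_0-\varepsilon\Big|\ge1-Cj^3e^\omega\delta\ge\tfrac12.
\]
By \eqref{eq:cheb} and \eqref{eq:small}, we have $|\ip{b_i}{b_k}-\mathbf 1\{i=k\}|\le(2j+1)\delta$ for $i,k\le2j$. Hence
\[
p^\top\mA p\le\sum_iw_iv_i+Cj^3w_j^2\delta\le\big(j\sigma+\alpha+\tfrac1j\big)w_j^2+Cj^3w_j^2\delta\le C\alpha e^{3\omega}.
\]
Finally, $q(x)-\min q=\frac12\|\mA x-b\|^2_{\mA^{-1}}\ge\ip{\mA x-b}{p}^2/(2p^\top\mA p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We choose an absolute constant $\gamma\ge e$ below. After that, $C_0$ is taken large and $\epsilon_0$ small. Since $\kappa\ge4$, a large $C_0$ makes $d'$ larger than any fixed multiple of any fixed power of $\kappa$. Put
\[
\omega:=\tfrac1{12}\log\min\{1/\epsilon,d'\}\ge1,\qquad Q:=\lfloor T\omega/(36\gamma)\rfloor\ge1.
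\]
We prove the theorem for algorithms that make at most $Q$ queries.

\emph{The blocks.} Let $\lambda_1\ge\dots\ge\lambda_{d'}\ge4\mu$ be the nonzero eigenvalues of $\mW\mM\mW$. Set
\[
m:=\lfloor d'/(2\sqrt\kappa)\rfloor\ge d'/(4\sqrt\kappa),\qquad n:=\lfloor d'/m\rfloor,\qquad\kappa_\ell:=\lambda_{\ell m}/\mu\quad(1\le\ell\le n).
\]
By monotonicity of the eigenvalues, and since $T\ge d'$,
\[
m\sum_\ell\sqrt{\kappa_\ell}\ge\sum_{i\ge m}\sqrt{\lambda_i/\mu}\ge T-m\sqrt\kappa\ge T/2.
\]
Let $\sigma_\ell:=20/\kappa_\ell\le5$, and define $\alpha_\ell\in(0,2]$ by $2\cosh\alpha_\ell-2=\sigma_\ell$. Then $\sqrt{\kappa_\ell/20}\le1/\alpha_\ell\le\sqrt\kappa$. Call $1/\alpha_\ell$ the \emph{weight} of block $\ell$. The total weight is
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_\ell\frac1{\alpha_\ell}\ge\frac T{9m}.
\end{equation}

\emph{The instance.} Take independent GOE matrices $\mG_1,\dots,\mG_n$. Define $\mA_\ell$ and $q_\ell$ from $\mG_\ell$ and $\alpha_\ell$ as in Lemma~\ref{lem:gap}. Split $x\in\R^{d'}$ into consecutive blocks $x_1,\dots,x_n\in\R^m$ and a remainder $x_{n+1}$, and put
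\[
f_0(x):=\sum_{\ell=1}^nq_\ell\big(\sqrt{2\mu/\sigma_\ell}\,x_\ell\big)+\frac\mu2\|x_{n+1}\|^2.
\]
Let $\mathcal V$ be the event that, for all $\ell$,
\[
\mG_\ell\succeq-3\mI,\qquad\mG_\ell+\big(1+\tfrac{\alpha_\ell}2\big)bb^\top\preceq\big(2+\tfrac{\sigma_\ell}2\big)\mI.
\]
For $\beta=1+\alpha_\ell/2$, we have $\beta+1/\beta\le2+\sigma_\ell/4$. So Lemma~\ref{lem:edge} gives $\Prob(\mathcal V)\ge1-2ne^{-cm/\kappa^2}\ge0.9$. On $\mathcal V$,
\[
\tfrac{\sigma_\ell}2\mI+\tfrac{\alpha_\ell}2bb^\top\preceq\mA_\ell\preceq(5+\sigma_\ell)\mI.
\]
This has two consequences. First, $q_\ell(0)-\min q_\ell=\frac12b^\top\mA_\ell^{-1}b\le1/\alpha_\ell$. Second, the $\ell$-th block of $\nabla^2f_0$ has its spectrum in $[\mu,(\kappa_\ell/2+2)\mu]\subseteq[\mu,\lambda_{\ell m}]$. Thus $\mu\mI\preceq\nabla^2f_0\preceq\Lambda:=\operatorname{Diag}(\lambda_1,\dots,\lambda_{d'})$.

Let the columns of $\mV$ be an orthonormal basis of $\Range(\mW)$ with $\mV^\top\mM\mV=\Lambda$. Put $\Pi:=\Lambda^{-1}\mV^\top\mM$ and $f(x):=f_0(\Pi x)$. Then $\Pi\mV=\mI$ and $\Pi^\top\Lambda\Pi\preceq\mM$. So on $\mathcal V$, the function $f$ satisfies Assumption~\ref{as:f}, and $0<\Delta(0)\le\Sigma$.

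\emph{The queries.} Fix the random seed of the algorithm. Let $\zeta$ collect the Gaussian coordinates of all the $\mG_\ell$. Each answer is a known affine function of $\zeta$. We apply Gram--Schmidt to the queries, replace redundant ones by new directions, and pad to exactly $Q$ queries. This gives the algorithm at least as much information, and puts us in the setting of Lemma~\ref{lem:hide} for every block. The quantities $\tau_\ell$ of the blocks satisfy $\sum_\ell\tau_\ell=2Q/m$.

Let $j_\ell:=\lceil\omega/\alpha_\ell\rceil$ and $J:=4\max_\ell j_\ell\le8\omega\sqrt\kappa$. We have $Q\le T\omega\le4m\kappa\omega$ and $e^{3\omega}\le d'^{1/4}$. Hence
\begin{equation}\label{eq:chi}
J^9e^{2\omega}\chi\le C\omega^{22}\kappa^{11}e^{2\omega}/\sqrt m\le C\kappa^{12}d'^{-1/4},
\end{equation}
which is as small as we wish when $C_0$ is large. In particular, Lemma~\ref{lem:hide} applies, and $Q\le m^2/2$, so there is room for the padding.

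\emph{Conclusion.} Call block $\ell$ \emph{starved} if $\gamma\tau_\ell\le j_\ell$. A block that is not starved has weight less than $\gamma\tau_\ell/\omega$. By \eqref{eq:Sigma}, these blocks have total weight at most $2\gamma Q/(m\omega)\le\Sigma/2$.

Call block $\ell$ \emph{exceptional} if it is starved and \eqref{eq:small} fails for the $\ell$-th block of $\Pi\hat x$. Condition \eqref{eq:small} is invariant under scaling of $x$, and it consists of at most $6j_\ell$ inequalities. By Lemma~\ref{lem:hide}, Markov's inequality and $\omega\le2j_\ell$,
\[
\Prob(\ell\text{ is exceptional})\le Cj_\ell^9e^{2\omega}\big((e/\gamma)^{j_\ell}+\chi\big)\le Cj_\ell^9(e^5/\gamma)^{j_\ell}+CJ^9e^{2\omega}\chi.
\]
Choose $\gamma$ so that the first term is at most $\frac1{40}$ for all $j_\ell\ge1$. By \eqref{eq:chi}, the second term is also at most $\frac1{40}$. Markov's inequality now shows that the exceptional blocks have total weight at most $\Sigma/4$ with probability at least $0.8$.

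So with probability at least $0.7$, the event $\mathcal V$ holds and the starved, non-exceptional blocks have total weight at least $\Sigma/4$. If $\hat x\notin\Range(\mW)$, then $\Delta(\hat x)=\infty$. Otherwise, summing Lemma~\ref{lem:gap} over these blocks gives
\[
\Delta(\hat x)\ge c\,e^{-3\omega}\,\Sigma\ge c\,\epsilon^{1/4}\Delta(0)>\epsilon\,\Delta(0).
\]
This holds for every seed. Averaging over the seed, we find a fixed instance in $\mathcal V$ on which the algorithm fails with probability at least $0.7$. \qed

\subsection{Proof of Corollary~\ref{cor:opt}}

The lower bounds are Theorem~\ref{thm:lower}. For the upper bound in (i), use Corollary~\ref{cor:dpp}. For (ii), restrict the problem to $\cX$ and use the columns of $\mV$ as coordinate directions. The smoothness matrix becomes $\Lambda$, so Corollary~\ref{cor:serial} gives $\cO((d'+T)\log\frac1\epsilon)=\cO(T\log\frac1\epsilon)$ directional derivatives.

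In both cases, run AOCD to expected accuracy $\epsilon/10$, and stop it if it uses more than ten times its expected number of queries. By Markov's inequality, it succeeds with probability at least $0.8$. \qed

\end{document}
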